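\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,textwidth=145mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\renewcommand{\labelenumi}{\roman{enumi})}

\newcommand{\Id}{\mathrm{id}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\frakb}{\mathfrak{b}}
\newcommand{\frakbo}{\mathfrak{b}^{\dag}}
\newcommand{\frakB}{\mathfrak{B}}
\newcommand{\frakBo}{\mathfrak{B}^{\dag}}
\newcommand{\frakK}{\mathfrak{K}}
\newcommand{\hbeta}{\widehat{\beta}}
\newcommand{\hdelta}{\widehat{\delta}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\hDelta}{\widehat{\Delta}}
\newcommand{\lt}{\triangleleft}
\newcommand{\rt}{\triangleright}
\newcommand{\ket}[2]{|#1\rangle_{#2}}
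\newcommand{\bra}[2]{\langle #1|_{#2}}

\title{Semi-regular $C^*$-pseudo-multiplicative unitaries\\ and Hopf $C^*$-bimodules: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Timmermann's theorem that a semi-regular $C^*$-pseudo-multiplicative unitary $V$ is well-behaved and that its two legs are normal Hopf $C^*$-bimodules. Semi-regularity places the associated space $C_V$ between two spaces that have the same image under a slice map. This shows in one step that the legs are closed under products and adjoints. The identities behind this argument, and those needed for the comultiplications to take values in the fiber products, are read off from a single form of the pentagon equation.
\end{abstract}

\section{Introduction}

A multiplicative unitary encodes a quantum group and its dual in one operator. To recover them, one slices the unitary in either tensor factor and takes norm closures. The resulting spaces, called the legs, need not be $C^*$-algebras; see \cite[Section 2]{BSV}. Baaj and Skandalis showed that they are Hopf $C^*$-algebras if the unitary is regular \cite{BS}, and Baaj weakened this hypothesis to semi-regularity \cite{Baaj}.

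For quantum groupoids, the corresponding unitaries act on relative tensor products. They were introduced by Vallin for von Neumann algebras \cite{Vallin} and by Timmermann for $C^*$-algebras \cite{T07,T09,T12}. The central result of the $C^*$-algebraic theory says that the legs of a semi-regular $C^*$-pseudo-multiplicative unitary $V$ are normal Hopf $C^*$-bimodules \cite[Theorem 5.7]{T09}. Moreover, $V$ is well-behaved \cite[Propositions 5.4, 5.5]{T09}, which is the hypothesis under which the universal Hopf $C^*$-bimodules are constructed in \cite[Section 4.4]{T09}. In this article, we give a simpler proof of both assertions, for arbitrary $C^*$-bases; see Theorem \ref{thm:main}.

The known argument runs as follows. One shows that the leg $\hA_X$ of a representation $X$ is an algebra, and by another calculation that an auxiliary space $C_V$ is an algebra. Semi-regularity, which means $\alpha\alpha^*\subseteq C_V$, gives $C_VC_V^*\subseteq C_V$ and $C_V^*C_V\subseteq C_V$. A lemma of Baaj then shows that $C_V$ is a $C^*$-algebra, and a further calculation transfers self-adjointness to $\hA_X$. The treatment of braided multiplicative unitaries by B\"ucher and Roy \cite{BR} also proves first that the leg is an algebra and that the analogue of $C_V$ is a $C^*$-algebra.

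We replace this route by a squeezing argument. For every $V$, regular or not, there is an inclusion-preserving map $\Phi$ on spaces of operators such that
\[
 \Phi(C_V)=\hA_X^*,\qquad \Phi(\alpha\alpha^*)=[\hA_X\hA_X^*]=\Phi(C_V^*C_V).
\]
If $V$ is semi-regular, then $\alpha\alpha^*\subseteq C_V\subseteq[C_V^*C_V]$. Hence $\hA_X^*=[\hA_X\hA_X^*]$, and this equation says that $\hA_X$ is a $C^*$-algebra. We need no proof that $\hA_X$ or $C_V$ is an algebra, no proof that $C_V$ is self-adjoint, and no appeal to Baaj's lemma. The pentagon equation enters two calculations, one for Proposition \ref{prop:four} and one for coassociativity. These take the place of the ten commutative diagrams on which the proof in \cite{T09} rests.

The squeezing argument and the common derivation of the four identities in Proposition \ref{prop:four} are, as far as we know, new. The identities themselves are not new in substance. The first is \cite[Lemma 5.6]{T09}, the second is a variant of the calculation in \cite[Proposition 5.4]{T09}, and for $X=V$ the last two mirror relations in \cite[Proposition 4.10]{T09}. Calculations of this kind go back to \cite[Section 3]{BS}. The idea of feeding semi-regularity into a product $C_VC_V^*$ is taken from the known argument, and the intertwiners used for the comultiplication are those of \cite[Proposition 3.12]{T09}. Everything beyond the basic constructions that enter the definitions is proved below.

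\paragraph{Organization}
In Section \ref{sec:pmu}, we recall the unitaries and their representations and record how to compute with three tensor factors. Section \ref{sec:legs} contains the four identities and the properties of the comultiplication; no regularity is assumed there. In Section \ref{sec:regular}, we carry out the squeezing argument and deduce the theorem.

\paragraph{Terminology and notation}
We write $[Y]$ for the closed linear span and $Y'$ for the commutant of a set $Y$ of operators. Products and adjoints of sets are taken elementwise.

Let $E$ be a Hilbert $C^*$-module over a $C^*$-algebra $B$ and $\rho$ a nondegenerate representation of $B$ on a Hilbert space $L$. Each $\xi\in E$ defines a \emph{ket} $|\xi\rangle\colon\omega\mapsto\xi\otimes\omega$ from $L$ to the internal tensor product $E\otimes_\rho L$ \cite[Chapter 4]{Lance}. Its adjoint is the \emph{bra} $\langle\xi|$, and $|\xi b\rangle=|\xi\rangle\rho(b)$ for $b\in B$. An operator $T$ intertwining two such representations has an \emph{amplification} $\Id\otimes T$ along $E$. Amplification respects products and adjoints, and
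\begin{equation}\label{eq:ampl}
 (\Id\otimes T)|\xi\rangle=|\xi\rangle T,\qquad \langle\xi|(\Id\otimes T)=T\langle\xi|.
\end{equation}

\section{$C^*$-pseudo-multiplicative unitaries}\label{sec:pmu}

The definitions in this section are those of \cite{Tfiber,T09}. It helps to keep the trivial base $(\mathbb C,\mathbb C,\mathbb C)$ in mind. There, a module is just the underlying Hilbert space, all products are ordinary tensor products, and $[\alpha\alpha^*]$ is the algebra of compact operators.

\subsection{Modules and relative tensor products}

A \emph{$C^*$-base} $\frakb=(\frakK,\frakB,\frakBo)$ is given by commuting nondegenerate $C^*$-algebras $\frakB,\frakBo$ on a Hilbert space $\frakK$. Exchanging them gives the base $\frakbo$. A \emph{$C^*$-$\frakb$-module} $(H,\mu)$ is a Hilbert space $H$ with a closed subspace $\mu\subseteq\cL(\frakK,H)$ such that $[\mu\frakK]=H$, $[\mu\frakB]=\mu$ and $[\mu^*\mu]=\frakB$. It carries a representation $\rho_\mu$ of $\frakBo$, determined by $\rho_\mu(b^\dag)\xi=\xi b^\dag$ for $\xi\in\mu$. An operator $T$ between two such modules with $T\mu\subseteq\mu'$ intertwines $\rho_\mu$ and $\rho_{\mu'}$. It is a \emph{morphism} if also $T^*\mu'\subseteq\mu$.

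A \emph{$C^*$-$(\frakb_1,\dots,\frakb_n)$-module} $(H,\mu_1,\dots,\mu_n)$ has a $C^*$-$\frakb_i$-module structure $\mu_i$ for each $i$, subject to $[\rho_{\mu_i}(\frakB_i^\dag)\mu_j]=\mu_j$ for $i\neq j$. The representations $\rho_{\mu_i}$ then commute with one another.

Let $(H,\mu)$ be a $C^*$-$\frakb$-module and $(K,\nu)$ a $C^*$-$\frakbo$-module. Their \emph{relative tensor product} $H\,{}_\mu\!\otimes_\nu K$ is the separated completion of $\mu\odot\frakK\odot\nu$ for the form
\[
 \langle\xi\otimes\zeta\otimes\eta\,|\,\xi'\otimes\zeta'\otimes\eta'\rangle=\langle\zeta|\xi^*\xi'\eta^*\eta'\zeta'\rangle .
\]
It is the internal tensor product of $\mu$ with $K$, and also that of $\nu$ with $H$. Thus we have kets $\ket{\xi}{1}$ on $K$ and $\ket{\eta}{2}$ on $H$ with $\ket{\xi}{1}\eta\zeta=\xi\otimes\zeta\otimes\eta=\ket{\eta}{2}\xi\zeta$, and amplifications $S\otimes\Id$ and $\Id\otimes T$ for $S\in\rho_\mu(\frakBo)'$ and $T\in\rho_\nu(\frakB)'$. Evaluation on elementary tensors gives
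\begin{equation}\label{eq:kets}
\begin{gathered}
 \bra{\xi}{1}\ket{\xi'}{1}=\rho_\nu(\xi^*\xi'),\qquad
 \bra{\eta}{2}\ket{\eta'}{2}=\rho_\mu(\eta^*\eta'),\qquad
 \ket{\eta}{2}\bra{\eta'}{2}=\Id\otimes\eta\eta'^*,\\
 (S\otimes\Id)\ket{\xi}{1}=\ket{S\xi}{1}\ \text{ if }S\mu\subseteq\mu,\qquad
 (\Id\otimes T)\ket{\eta}{2}=\ket{T\eta}{2}\ \text{ if }T\nu\subseteq\nu .
\end{gathered}
\end{equation}
Further compatible module structures $\sigma$ on $H$ and $\tau$ on $K$ induce the module structures
\[
 \sigma\lt\nu=[\ket{\nu}{2}\sigma],\qquad \mu\rt\tau=[\ket{\mu}{1}\tau]
\]
on the product, with $\rho_{\sigma\lt\nu}=\rho_\sigma\otimes\Id$ and $\rho_{\mu\rt\tau}=\Id\otimes\rho_\tau$. The flip $\Sigma$ reverses the order of the factors and takes $\sigma\lt\nu$ to $\nu\rt\sigma$ and $\mu\rt\tau$ to $\tau\lt\mu$.

\subsection{The unitaries and their representations}

Fix a $C^*$-$(\frakbo,\frakb,\frakbo)$-module $(H,\hbeta,\alpha,\beta)$ and a $C^*$-$(\frakb,\frakbo)$-module $(K,\gamma,\hdelta)$, and abbreviate
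\[
 K\otimes_sH=K\,{}_{\hdelta}\!\otimes_\alpha H,\qquad K\otimes_rH=K\,{}_\gamma\!\otimes_\beta H .
\]
The choice $(K,\gamma,\hdelta)=(H,\alpha,\hbeta)$ defines $H\otimes_sH$ and $H\otimes_rH$. Consider unitaries $V\colon H\otimes_sH\to H\otimes_rH$ and $X\colon K\otimes_sH\to K\otimes_rH$ such that
\begin{gather}
 V(\alpha\lt\alpha)=\alpha\rt\alpha,\quad V(\hbeta\rt\beta)=\hbeta\lt\beta,\quad
 V(\hbeta\rt\hbeta)=\alpha\rt\hbeta,\quad V(\beta\lt\alpha)=\beta\lt\beta,\label{eq:V}\\
 X(\gamma\lt\alpha)=\gamma\rt\alpha,\quad X(\hdelta\rt\beta)=\hdelta\lt\beta,\quad
 X(\hdelta\rt\hbeta)=\gamma\rt\hbeta.\label{eq:X}
\end{gather}

Label the factors $K,H,H$ by $1,2,3$. Write $s_{ij}$ or $r_{ij}$ if factor $i$ is glued to factor $j$ by $\otimes_s$ or $\otimes_r$, respectively. In a threefold product, two factors, the \emph{ends}, are glued to the remaining one. It is formed by tensoring that factor internally with one module from each end. The order is immaterial because the two representations involved commute. Five such products occur:
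\[
\begin{array}{c|ccccc}
 &Q_1&Q_2&Q_3&Q_4&Q_5\\\hline
 \text{gluings}&s_{12},\,s_{23}&r_{12},\,s_{23}&r_{12},\,r_{23}&s_{13},\,r_{23}&s_{12},\,r_{13}\\
 \text{ends}&1,\,3&1,\,3&1,\,3&1,\,2&2,\,3\\
 \text{their modules}&\hdelta,\,\alpha&\gamma,\,\alpha&\gamma,\,\beta&\hdelta,\,\alpha&\alpha,\,\beta
\end{array}
\]
By \eqref{eq:V} and \eqref{eq:X}, we have unitaries
\[
 Q_1\xrightarrow{X_{12}}Q_2\xrightarrow{V_{23}}Q_3,\qquad
 Q_1\xrightarrow{V_{23}}Q_4\xrightarrow{X_{13}}Q_5\xrightarrow{X_{12}}Q_3 ,
\]
each of which is the amplification of $X$ or $V$ along the end missing from its index. The \emph{pentagon equation} is
\begin{equation}\label{eq:pentagon}
 V_{23}X_{12}=X_{12}X_{13}V_{23}.
\end{equation}
This is the pentagon diagram of \cite{T09}, with the flips absorbed into the labels.

\begin{definition}
The tuple $(\frakb,H,\hbeta,\alpha,\beta,V)$ is a \emph{$C^*$-pseudo-multiplicative unitary} if \eqref{eq:V} holds and \eqref{eq:pentagon} holds for $(K,\gamma,\hdelta,X)=(H,\alpha,\hbeta,V)$. A \emph{representation} of it is a unitary $X$ satisfying \eqref{eq:X} and \eqref{eq:pentagon}.
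\end{definition}

From now on, $V$ is a $C^*$-pseudo-multiplicative unitary and $X$ a representation of $V$.

\begin{lemma}\label{lem:op}
Let $V^{op}=\Sigma V^*\Sigma$. Then $(\frakb,H,\beta,\alpha,\hbeta,V^{op})$ is a $C^*$-pseudo-multiplicative unitary.
\end{lemma}
\begin{proof}
Inverting and flipping the relations \eqref{eq:V} yields the same four relations for $V^{op}$, with $\beta$ and $\hbeta$ exchanged. If we interchange the labels $1$ and $3$, the spaces $Q_1,\dots,Q_5$ for $V^{op}$ become the spaces $Q_3,Q_2,Q_1,Q_5,Q_4$ for $V$, and $V^{op}_{12},V^{op}_{13},V^{op}_{23}$ become $V_{23}^*,V_{13}^*,V_{12}^*$. So the pentagon equation for $V^{op}$ is the adjoint of the one for $V$.
\end{proof}

\subsection{Computing with three factors}

We index a ket by the label of the factor it creates. We also keep the labels on twofold products; for example, $X_{13}$ may denote $X$ acting on the factors $1,3$ alone. In a threefold product, a ket at one end is an amplification along the other end. Hence \eqref{eq:ampl} gives the following \emph{commutation rule}: a ket or bra at an end commutes with the kets and bras at the other end, and with $X_{ij}$, $V_{ij}$ and their adjoints if its label is neither $i$ nor $j$.

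The only other rule we need says that a unitary is absorbed by two kets.

\begin{lemma}\label{lem:absorb}
We have
\begin{align}
 [V_{23}\ket{\alpha}{3}\ket{\beta}{2}]&=[\ket{\beta}{3}\ket{\beta}{2}]&&\text{in }\cL(K,Q_3),\label{eq:abs1}\\
 [X_{12}\ket{\alpha}{2}\ket{\gamma}{1}]&=[\ket{\gamma}{1}\ket{\alpha}{2}]&&\text{in }\cL(H,Q_3),\label{eq:abs2}\\
 [V_{23}\ket{\alpha}{3}\ket{\alpha}{2}]&=[\ket{\alpha}{2}\ket{\alpha}{3}]&&\text{in }\cL(K,Q_4),\label{eq:abs3}\\
 [X_{13}\ket{\hdelta}{1}\ket{\beta}{3}]&=[\ket{\beta}{3}\ket{\hdelta}{1}]&&\text{in }\cL(H,Q_5).\label{eq:abs4}
\end{align}
\end{lemma}
\begin{proof}
The spaces $Q_2$ and $Q_3$ are the relative tensor products of $(K,\gamma)$ with $(H\otimes_sH,\beta\lt\alpha)$ and $(H\otimes_rH,\beta\lt\beta)$. An element $\Theta$ of $\beta\lt\alpha$ or $\beta\lt\beta$ therefore defines a ket $\ket{\Theta}{23}$ on $K$. It depends linearly and contractively on $\Theta$ and satisfies $\ket{\Theta}{23}\kappa\zeta=\ket{\kappa}{1}\Theta\zeta$ for $\kappa\in\gamma$, $\zeta\in\frakK$. By this formula and the commutation rule, $V_{23}\ket{\Theta}{23}=\ket{V\Theta}{23}$ for $\Theta\in\beta\lt\alpha$, and $\ket{\Theta}{23}=\ket{\eta}{3}\ket{\theta}{2}$ whenever $\Theta=\ket{\eta}{3}\theta$. Thus \eqref{eq:abs1} follows from $V(\beta\lt\alpha)=\beta\lt\beta$. The same argument turns the relations $X(\gamma\lt\alpha)=\gamma\rt\alpha$, $V(\alpha\lt\alpha)=\alpha\rt\alpha$ and $X(\hdelta\rt\beta)=\hdelta\lt\beta$ into \eqref{eq:abs2}, \eqref{eq:abs3} and \eqref{eq:abs4}.
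\end{proof}

\section{Hopf $C^*$-bimodules and the legs of a unitary}\label{sec:legs}

We first recall the notion of a Hopf $C^*$-bimodule. We then derive the identities on which the proof rests and show that the leg $\hA_V$ is a Hopf $C^*$-bimodule as soon as it is a $C^*$-algebra.

\subsection{Hopf $C^*$-bimodules}

A \emph{$C^*$-$(\frakbo,\frakb)$-algebra} $A_H^{\mu,\nu}$ consists of a $C^*$-$(\frakbo,\frakb)$-module $(H,\mu,\nu)$ and a $C^*$-algebra $A\subseteq\cL(H)$ that contains $\rho_\mu(\frakB)A$ and $\rho_\nu(\frakBo)A$. The \emph{fiber product} $A*A$ is the $C^*$-algebra of all operators $x$ on $H\,{}_\nu\!\otimes_\mu H$ such that
\[
 x\ket{\nu}{1},\ x^*\ket{\nu}{1}\subseteq[\ket{\nu}{1}A],\qquad
 x\ket{\mu}{2},\ x^*\ket{\mu}{2}\subseteq[\ket{\mu}{2}A].
\]
Given a $*$-homomorphism $\Delta\colon A\to A*A$, let $I$ be the space of all $T\in\cL(H,H\,{}_\nu\!\otimes_\mu H)$ that satisfy $Ta=\Delta(a)T$ for $a\in A$ and are morphisms from $\mu$ to $\mu\lt\mu$ and from $\nu$ to $\nu\rt\nu$. One calls $\Delta$ \emph{jointly normal} if $[I\mu]=\mu\lt\mu$ and $[I\nu]=\nu\rt\nu$. In that case, $\Delta*\Id$ and $\Id*\Delta$ denote the $*$-homomorphisms from $A*A$ to the operators on the threefold product that are determined by
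\begin{equation}\label{eq:star}
 (\Delta*\Id)(x)\,(T\otimes\Id)=(T\otimes\Id)\,x,\qquad
 (\Id*\Delta)(x)\,(\Id\otimes T)=(\Id\otimes T)\,x\qquad(T\in I);
\end{equation}
see \cite[Section 3]{Tfiber} for this construction.

\begin{definition}\label{def:hopf}
The pair $(A_H^{\mu,\nu},\Delta)$ is a \emph{normal Hopf $C^*$-bimodule over $\frakb$} if $\Delta$ is jointly normal and $(\Delta*\Id)\circ\Delta=(\Id*\Delta)\circ\Delta$.
\end{definition}

\subsection{The legs and four identities}

The spaces to be studied are
\[
 \hA_X=[\bra{\beta}{2}X\ket{\alpha}{2}]\subseteq\cL(K),\qquad
 A_V=[\bra{\alpha}{1}V\ket{\hbeta}{1}],\qquad
 C_V=[\bra{\alpha}{1}V\ket{\alpha}{2}],
\]
the last two contained in $\cL(H)$. Taking adjoints and flipping shows that
\begin{equation}\label{eq:op}
 \hA_{V^{op}}=A_V^*,\qquad C_{V^{op}}=C_V^*.
\end{equation}

\begin{lemma}\label{lem:modules}
\begin{enumerate}
\item $C_V\subseteq\rho_\alpha(\frakBo)'$ and $\hA_V\subseteq\rho_\beta(\frakB)'$.
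\item $[\hA_X\rho_{\hdelta}(\frakB)]=\hA_X=[\hA_X\rho_\gamma(\frakBo)]$ and $[C_V\rho_\beta(\frakB)]=C_V$.
\end{enumerate}
\end{lemma}
\begin{proof}
i) By \eqref{eq:V} and \eqref{eq:kets}, $[C_V\alpha]=[\bra{\alpha}{1}\ket{\alpha}{1}\alpha]=\alpha$ and $[\hA_V\beta]=[\bra{\beta}{2}\ket{\beta}{2}\beta]=\beta$.

ii) Let $\xi,\eta\in\alpha$, $\theta\in\beta$, $b\in\frakB$ and $b^\dag\in\frakBo$. We have $\ket{\eta}{2}\rho_{\hdelta}(b)=\ket{\eta b}{2}$. Since $X$ intertwines $\rho_{\gamma\lt\alpha}$ with $\rho_{\gamma\rt\alpha}$ and $V$ intertwines $\rho_{\beta\lt\alpha}$ with $\rho_{\beta\lt\beta}$, we also have
\[
 \bra{\theta}{2}X\ket{\eta}{2}\,\rho_\gamma(b^\dag)=\bra{\rho_\alpha(b^\dag)^*\theta}{2}X\ket{\eta}{2},\qquad
 \bra{\xi}{1}V\ket{\eta}{2}\,\rho_\beta(b)=\bra{\rho_\beta(b)^*\xi}{1}V\ket{\eta}{2}.
\]
Now use $[\alpha\frakB]=\alpha$, $[\rho_\alpha(\frakBo)\beta]=\beta$ and $[\rho_\beta(\frakB)\alpha]=\alpha$.
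\end{proof}

By i), we can apply to $C_V$ and $\hA_V$, respectively, the $*$-homomorphisms
\begin{align*}
 \pi\colon\rho_\alpha(\frakBo)'&\to\cL(K\otimes_rH),& c&\mapsto X(\Id\otimes c)X^*,\\
 \lambda\colon\rho_\beta(\frakB)'&\to\cL(K\otimes_sH),& a&\mapsto X^*(\Id\otimes a)X.
\end{align*}

\begin{proposition}\label{prop:four}
We have
\begin{align}
 [\pi(C_V)\ket{\beta}{2}]&=[\ket{\beta}{2}\hA_X^*],\label{eq:a}\\
 [\bra{\gamma}{1}\pi(C_V)]&=[C_V\bra{\gamma}{1}],\label{eq:b}\\
 [\lambda(\hA_V)\ket{\alpha}{2}]&=[\ket{\alpha}{2}\hA_X],\label{eq:c}\\
 [\bra{\hdelta}{1}\lambda(\hA_V)]&=[\hA_V\bra{\hdelta}{1}].\label{eq:d}
\end{align}
\end{proposition}
\begin{proof}
For $\eta\in\alpha$, the pentagon equation and the commutation rule give
\[
 X_{12}^*V_{23}\ket{\eta}{3}\,X=X_{13}V_{23}\ket{\eta}{3}\qquad\text{in }\cL(K\otimes_sH,Q_5).
\]
The space $Q_5$ has the ends $2$ and $3$, so we can multiply this equation on the left by $\bra{\xi}{2}$ with $\xi\in\alpha$, or by $\bra{\theta}{3}$ with $\theta\in\beta$. The bra $\bra{\xi}{2}$ moves past $X_{13}$, and $\bra{\theta}{3}$ moves past $X_{12}^*$. The resulting operators $\bra{\xi}{2}V_{23}\ket{\eta}{3}$ and $\bra{\theta}{3}V_{23}\ket{\eta}{3}$ are the amplifications of $\bra{\xi}{1}V\ket{\eta}{2}$ and $\bra{\theta}{2}V\ket{\eta}{2}$ along the first factor. Hence
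\[
 [\pi(C_V)]=[\bra{\alpha}{2}X_{12}^*V_{23}\ket{\alpha}{3}],\qquad
 [\lambda(\hA_V)]=[\bra{\beta}{3}X_{13}V_{23}\ket{\alpha}{3}].
\]
In each of the following lines, we absorb one unitary by Lemma \ref{lem:absorb} and then use the commutation rule:
\begin{alignat*}{2}
 [\pi(C_V)\ket{\beta}{2}]
 &\overset{\eqref{eq:abs1}}{=}[\bra{\alpha}{2}X_{12}^*\ket{\beta}{3}\ket{\beta}{2}]
 &&=[\ket{\beta}{3}\,\bra{\alpha}{2}X_{12}^*\ket{\beta}{2}],\\
 [\bra{\gamma}{1}\pi(C_V)]
 &\overset{\eqref{eq:abs2}}{=}[\bra{\alpha}{2}\bra{\gamma}{1}V_{23}\ket{\alpha}{3}]
 &&=[\bra{\alpha}{2}V_{23}\ket{\alpha}{3}\,\bra{\gamma}{1}],\\
 [\lambda(\hA_V)\ket{\alpha}{2}]
 &\overset{\eqref{eq:abs3}}{=}[\bra{\beta}{3}X_{13}\ket{\alpha}{2}\ket{\alpha}{3}]
 &&=[\ket{\alpha}{2}\,\bra{\beta}{3}X_{13}\ket{\alpha}{3}],\\
 [\bra{\hdelta}{1}\lambda(\hA_V)]
 &\overset{\eqref{eq:abs4}}{=}[\bra{\beta}{3}\bra{\hdelta}{1}V_{23}\ket{\alpha}{3}]
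 &&=[\bra{\beta}{3}V_{23}\ket{\alpha}{3}\,\bra{\hdelta}{1}].
\end{alignat*}
In the second and fourth line, Lemma \ref{lem:absorb} is used in adjoint form. The last column involves twofold products only. After renumbering their factors as $1,2$, it consists of the right hand sides of \eqref{eq:a}--\eqref{eq:d}.
\end{proof}

\subsection{The comultiplication}

The comultiplications on the legs are given by
\[
 \hDelta_V(a)=V^*(\Id\otimes a)V\quad(a\in\hA_V),\qquad
 \Delta_V(a)=V(a\otimes\Id)V^*\quad(a\in A_V).
\]
The second is defined because $A_V\subseteq\rho_{\hbeta}(\frakB)'$, by Lemma \ref{lem:modules} applied to $V^{op}$.

\begin{proposition}\label{prop:hopf}
If $\hA_V$ is a $C^*$-algebra, then $((\hA_V)_H^{\alpha,\hbeta},\hDelta_V)$ is a normal Hopf $C^*$-bimodule over $\frakbo$.
\end{proposition}
\begin{proof}
Take $X=V$, so that $\hDelta:=\hDelta_V$ is the restriction of $\lambda$. Taking adjoints in Lemma \ref{lem:modules} ii) shows that $(\hA_V)_H^{\alpha,\hbeta}$ is a $C^*$-$(\frakb,\frakbo)$-algebra. By \eqref{eq:c} and the adjoint of \eqref{eq:d}, $\hDelta$ maps $\hA_V$ into $\hA_V*\hA_V$.

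For $\xi\in\alpha$, let $T_\xi=V^*\ket{\xi}{1}$. Then $\hDelta(a)T_\xi=T_\xi a$ for all $a\in\hA_V$. For $\mu\in\{\alpha,\hbeta\}$, we have $[\ket{\alpha}{1}\mu]=\alpha\rt\mu$ and $[\bra{\alpha}{1}(\alpha\rt\mu)]=[\rho_\beta(\frakB)\mu]=\mu$. Since $V^*$ carries $\alpha\rt\alpha$ onto $\alpha\lt\alpha$ and $\alpha\rt\hbeta$ onto $\hbeta\rt\hbeta$, the operators $T_\xi$ lie in $I$ and show that $\hDelta$ is jointly normal.

Finally, consider in $\cL(H,Q_1)$ the spaces
\begin{align*}
 J&=[(T_\xi\otimes\Id)T_{\xi'}:\xi,\xi'\in\alpha]=[V_{12}^*V_{23}^*\ket{\alpha}{1}\ket{\alpha}{2}],\\
 J'&=[(\Id\otimes T_\xi)T_{\xi'}:\xi,\xi'\in\alpha]=[V_{23}^*V_{13}^*\ket{\alpha}{2}\ket{\alpha}{1}],
\end{align*}
where the right hand sides come from the commutation rule. Equations \eqref{eq:pentagon} and \eqref{eq:abs2} show that $J=J'$. By \eqref{eq:star}, we therefore have
\[
 (\hDelta*\Id)(\hDelta(a))\,R=Ra=(\Id*\hDelta)(\hDelta(a))\,R\qquad\text{for all }a\in\hA_V,\ R\in J.
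\]
As $[JH]=V_{12}^*V_{23}^*Q_3=Q_1$, the map $\hDelta$ is coassociative.
\end{proof}

\section{Semi-regular $C^*$-pseudo-multiplicative unitaries}\label{sec:regular}

It remains to see that semi-regularity makes the legs $C^*$-algebras.

\begin{definition}
The unitary $V$ is \emph{semi-regular} if $[\alpha\alpha^*]\subseteq C_V$, and \emph{regular} if these spaces are equal. It is \emph{well-behaved} if $\hA_Y=\hA_Y^*$ for all representations $Y$ of $V$ and of $V^{op}$.
\end{definition}

Semi-regularity is a lower bound for $C_V$. It implies an upper bound:

\begin{lemma}\label{lem:upper}
If $V$ is semi-regular, then $C_V\subseteq[C_V^*C_V]$.
\end{lemma}
\begin{proof}
Take $X=V$. By \eqref{eq:kets}, semi-regularity, \eqref{eq:b} and Lemma \ref{lem:modules},
\[
 [C_VC_V^*]=[\bra{\alpha}{1}\pi(\alpha\alpha^*)\ket{\alpha}{1}]
 \subseteq[\bra{\alpha}{1}\pi(C_V)\ket{\alpha}{1}]=[C_V\rho_\beta(\frakB)]=C_V .
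\]
Let $c\in C_V$ with $\|c\|\le1$, and put $h=cc^*$. Then $h=h^*\in C_V$, and so $C_Vh\subseteq C_V$. Hence $e_n=1-(1-h)^n$, a real polynomial in $h$ without constant term, is a self-adjoint element of $C_V$. Since
\[
 \|c-e_nc\|^2=\|h(1-h)^{2n}\|\le\max_{0\le t\le1}t(1-t)^{2n}\to0,
\]
we get $c=\lim_ne_n^*c\in[C_V^*C_V]$.
\end{proof}

\begin{proposition}\label{prop:squeeze}
If $V$ is semi-regular, then $\hA_X$ is a $C^*$-algebra.
\end{proposition}
\begin{proof}
For $S\subseteq\rho_\alpha(\frakBo)'$, put $\Phi(S)=[\bra{\beta}{2}\pi(S)\ket{\beta}{2}]$. This map preserves inclusions, and $\Phi([S])=\Phi(S)$. Using \eqref{eq:kets}, \eqref{eq:a} and Lemma \ref{lem:modules}, we find
\begin{align*}
 \Phi(\alpha\alpha^*)&=[\bra{\beta}{2}X\ket{\alpha}{2}\bra{\alpha}{2}X^*\ket{\beta}{2}]=[\hA_X\hA_X^*],\\
 \Phi(C_V)&=[\bra{\beta}{2}\ket{\beta}{2}\hA_X^*]=[\rho_\gamma(\frakBo)\hA_X^*]=\hA_X^*,\\
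 \Phi(C_V^*C_V)&=[\hA_X\bra{\beta}{2}\ket{\beta}{2}\hA_X^*]=[\hA_X\hA_X^*].
\end{align*}
By semi-regularity and Lemma \ref{lem:upper}, $\alpha\alpha^*\subseteq C_V\subseteq[C_V^*C_V]$. Applying $\Phi$ gives $\hA_X^*=[\hA_X\hA_X^*]$. The right hand side is self-adjoint, so $\hA_X=\hA_X^*=[\hA_X\hA_X]$.
\end{proof}

We can now prove the theorem.

\begin{theorem}[Timmermann]\label{thm:main}
Let $(\frakb,H,\hbeta,\alpha,\beta,V)$ be a semi-regular $C^*$-pseudo-multiplicative unitary.
\begin{enumerate}
\item For every representation $X$ of $V$ on $(K,\gamma,\hdelta)$, the triple $(\hA_X)_K^{\gamma,\hdelta}$ is a $C^*$-$(\frakb,\frakbo)$-algebra. Moreover, $V$ is well-behaved.
\item $((\hA_V)_H^{\alpha,\hbeta},\hDelta_V)$ and $((A_V)_H^{\beta,\alpha},\Delta_V)$ are normal Hopf $C^*$-bimodules over $\frakbo$ and $\frakb$, respectively.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{lem:op} and \eqref{eq:op}, $V^{op}$ is a semi-regular $C^*$-pseudo-multiplicative unitary as well. So i) follows from Proposition \ref{prop:squeeze}, applied to $V$ and $V^{op}$, and Lemma \ref{lem:modules} ii).

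Proposition \ref{prop:hopf} gives the first assertion in ii). Applied to $V^{op}$, it shows that $A_V=\hA_{V^{op}}$, with the modules $\alpha,\beta$ and the map $\hDelta_{V^{op}}=\Sigma\Delta_V(\,\cdot\,)\Sigma$, is a normal Hopf $C^*$-bimodule over $\frakbo$. Reversing the order of the tensor factors exchanges the two conditions in the definition of the fiber product, the two conditions for joint normality, and the two sides of the coassociativity equation. This yields the second assertion.
\end{proof}

\begin{remarks}
Two intermediate results of \cite{T09} that we bypassed can be recovered afterwards.
\begin{enumerate}
\item If $V$ is semi-regular, then $C_V$ is a $C^*$-algebra. Indeed, the first display in the proof of Lemma \ref{lem:upper}, applied to $V^{op}$, gives $[C_V^*C_V]\subseteq C_V$. By that lemma, the two spaces are equal.
\item The conclusions of Theorem \ref{thm:main} hold under the weaker assumption $C_V=C_V^*$, which also passes to $V^{op}$. In that case, $\hA_X^*=\Phi(C_V)$ is self-adjoint. To see that $\hA_X$ is an algebra, write \eqref{eq:c} as $[(\Id\otimes\hA_V)X\ket{\alpha}{2}]=[X\ket{\alpha}{2}\hA_X]$ and multiply on the left by $\bra{\beta}{2}$. Since $[\hA_V^*\beta]=[\bra{\alpha}{2}\ket{\alpha}{2}\beta]=\beta$, this gives $\hA_X=[\hA_X\hA_X]$.
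\end{enumerate}
\end{remarks}

\end{document}
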